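# Predicting the Number of Future Events Without Choosing a Distribution

Claude

*Autonomous unpublished manuscript*

> This paper constructs prediction bounds for the number of future events in a time-censored population when the time-to-event distribution is not specified. Existing methods for this extrapolation rely on a correct parametric model and a large sample. Here the only assumption is that the Weibull probability plot of the distribution is concave, as it is for the Weibull, lognormal, loglogistic and Fréchet distributions. The proposed upper bounds have at least nominal coverage over this nonparametric class, for every sample size and every pattern of staggered entry. For a single cohort, the guarantee costs nothing asymptotically under a Weibull distribution, and the bound needs only a two-parameter search. For any number of cohorts, one bound is asymptotically optimal, with the exact constant, at every distribution in the class whose plot is analytic. Parallel results hold for lower bounds. In contrast, the usual Weibull bounds can have coverage tending to zero for two cohorts of lognormal lifetimes.

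*Keywords:* Censored data; Convex order; Extrapolation; Finite-sample coverage; Within-sample prediction

## 1 Introduction

Decisions about spare parts, warranty reserves and recalls depend on how many units now in service will fail in a coming period. Tian, Meng, Nordman and Meeker (2022), hereafter TMNM, showed that plug-in bounds for this count are not asymptotically correct, and they justified three bootstrap alternatives. Their applications show what remained unresolved.

**Product-A Data:** Of 10,000 units, 80 failed within 48 months, and the forecast runs to month 60. No unit has reached the ages being predicted, so the assumed distribution cannot be checked there.

**Heat Exchanger Tube Data:** Eight of 20,000 tubes cracked within three years, and the forecast runs to year ten. The 95% upper bounds from two asymptotically correct methods are 1890 and 4343.

**Bearing-Cage Data:** Six failures occurred among 1703 units that entered service at different times. Young units call for interpolation and old units for extrapolation.

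Events are few, and the distribution is unknown. Section 10 of TMNM discusses the second difficulty. It notes that Weibull extrapolation is pessimistic and Fréchet extrapolation optimistic relative to the lognormal, and it suggests sensitivity analysis.

The aim here is to turn that ordering into a finite-sample guarantee and to determine the best bounds that carry it. One consequence is a prediction interval that is valid for *every* distribution between the Fréchet and the Weibull, however few events are observed.

Section 2 gives definitions and reviews earlier work. Section 3 shows how a Weibull fit can fail. Sections 4 and 5 construct bounds for one cohort and for several, and Section 6 establishes their optimality. Section 7 concludes. Proofs are in the Appendix.

## 2 Background

### 2.1 Prediction Bounds and Coverage Probability

All ages are on the log scale, and the log lifetimes $X$ are iid with cdf $F$. Cohort $s=1,\dots,S$ has $n_s\ge1$ units observed up to age $c_s$, where $c_1<\dots<c_S=c$. Write $n=\sum n_s$ and $\pi_s=n_s/n$, and let $m_s$ be the number of survivors in cohort $s$. The predictand $Y$ is the total number of failures in the windows $(c_s,w_s]$, where $w_s>c_s$.

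An upper prediction bound $U$ is a function of the data. It is *valid* on a class of distributions if $\Pr(Y\le U)\ge1-\alpha$ for every member of the class. Throughout, $0<\alpha<1/2$ and $z_\alpha=\Phi_{\rm nor}^{-1}(1-\alpha)$. In asymptotic statements, $F$, $c_s$ and $w_s$ are fixed and each $\pi_s$ has a positive limit.

### 2.2 Probability Plots

Let $\Phi$ be the standard smallest extreme value (sev), normal, logistic or largest extreme value (lev) cdf. These correspond to Weibull, lognormal, loglogistic and Fréchet lifetimes. Put $\phi=\Phi'$, $\psi=\phi'/\phi$ and $h=\phi/(1-\Phi)$.

The *probability plot* of $F$ is $g=\Phi^{-1}\circ F$, and we write $F_g=\Phi\circ g$. A *line* $\theta$ is a strictly increasing affine plot, that is, a member of the parametric model. Given the data, $Y$ is a sum of independent binomial$(m_s,p_s(g))$ variables and has mean $M(g)$, where
$$
p_s(g)=\frac{F_g(w_s)-F_g(c_s)}{1-F_g(c_s)},\qquad M(g)=\sum_s m_sp_s(g).
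$$

**Definition 1.** Among strictly increasing plots $g:\mathbb R\to\mathbb R$ with $g(-\infty)=-\infty$, let $\mathcal C$ contain the concave ones and $\mathcal V$ the convex ones. The class $\mathcal B$ of distributions *between the Fréchet and the Weibull* consists of those whose sev plot is in $\mathcal C$ and whose lev plot is in $\mathcal V$.

The map $\Phi_{\rm lev}^{-1}\circ\Phi_{\rm sev}$ has derivative $A(p)/A(1-p)$ at probability $p$, where $A(p)=-\log(1-p)/p$. Its second derivative is therefore positive, so $\mathcal B$ contains the Weibull and Fréchet families.

The sev plot is the log cumulative hazard, which is concave whenever the hazard of $X$ is log-concave. Together with symmetry, this puts the lognormal and loglogistic families in $\mathcal B$. On the sev scale, $\mathcal C$ also contains the minimum of any number of iid lognormal lifetimes, and Weibull populations in which a fraction never fails.

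### 2.3 Related Literature

Escobar and Meeker (1999) introduced calibrated within-sample prediction. Nelson (2000) and Nordman and Meeker (2002) treated a known Weibull shape. TMNM supplied the asymptotic theory. Tian, Nordman and Meeker (2022) developed likelihood-ratio intervals, and Ratti et al. (2026) extended the direct bootstrap to covariates and loss to follow-up. All of this work is parametric. Conformal survival methods (Candès, Lei and Ren, 2023) predict individual lifetimes and do not extrapolate counts beyond follow-up.

Definition 1 uses the convex order of van Zwet (1964). Hanson and Koopmans (1964) and Barlow and Proschan (1966) obtained conservative tolerance limits by comparing such a class with its boundary distribution. That idea underlies Section 4. The new step there is a fixed-point coupling that makes the comparison for an efficient statistic under time censoring. Lam and Mottet (2017) studied worst-case tail extrapolation under a different shape constraint.

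Spending a small part of $\alpha$ to restrict a nuisance parameter is due to Berger and Boos (1994). Rieder (2014) developed one-sided efficiency bounds based on projection onto a cone. Donoho (1994) and Armstrong and Kolesár (2018) derived optimal kernels and one-sided limits from least favorable pairs in Gaussian models, and Cai, Low and Xia (2013) used benchmarks at individual shape-constrained functions. Sections 5 and 6 draw on these ideas.

## 3 The Limits of Parametric Prediction

### 3.1 The Parametric Benchmark

Perturb a line $\theta$ in a direction $f$, and put $e_f=\phi(\theta)f$. A failure at $X$ has score $e_f'(X)/F_\theta'(X)$. A survivor in cohort $s$ has score $-e_f(c_s)/\{1-F_\theta(c_s)\}$. Let $\Lambda_\theta(f)$ be the total score, and define
$$
\begin{aligned}
I_\theta(f_1,f_2)&=n^{-1}\operatorname{Cov}_\theta\{\Lambda_\theta(f_1),\Lambda_\theta(f_2)\},\qquad I_\theta(f)=I_\theta(f,f),\\
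L_\theta(f)&=\sum_s\pi_s\big[e_f(w_s)-\{1-p_s(\theta)\}e_f(c_s)\big],\\
\nu^2&=\sum_s\pi_s\{1-F_\theta(c_s)\}\,p_s(\theta)\{1-p_s(\theta)\}.
\end{aligned}
$$
Here $I$ is Fisher information, $L$ measures the effect of the perturbation on the forecast, and $\nu^2$ is the process variance.

Let $f_\theta$ maximize $2L_\theta(f)-I_\theta(f)$ over affine $f$, so that
$$
I_\theta(f_\theta,f)=L_\theta(f)\quad\text{for every affine }f. \tag{1}
$$
Put $\tau_{\rm par}^2=I_\theta(f_\theta)$ and $\sigma_{\rm par}^2=\nu^2+\tau_{\rm par}^2$. In limits, these constants are evaluated at the limiting $\pi_s$.

Let $\hat\theta$ be the maximum likelihood (ML) line and $\hat Y=M(\hat\theta)$. Under $\theta$, standard likelihood theory gives $\hat Y=M(\theta)+\Lambda_\theta(f_\theta)+o_p(\sqrt n)$. By normal approximation, the bootstrap bounds of TMNM have the form
$$
U=\hat Y+z_\alpha\sigma_{\rm par}\sqrt n+o_p(\sqrt n). \tag{2}
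$$

### 3.2 Failure of the Weibull Fit

The pessimism of the Weibull distribution concerns ages beyond the data. With staggered entry, many future failures occur at ages within the data, where the fitted cdf can be too low.

**Theorem 1.** *Suppose lifetimes are lognormal and a Weibull model is fitted. There is a two-cohort design, with the same amount of future service for all units, in which every bound of the form $U=\hat Y+o_p(n)$ satisfies $\Pr(Y\le U)\to0$.*

### 3.3 What the Data Can Determine

The data carry no information about $g$ beyond $c$. Without a shape restriction, every survivor of the oldest cohort might fail in its window. Within $\mathcal C$, the worst case is the tangent continuation
$$
g^+(x)=\begin{cases}g(x),&x\le c,\\ g(c)+g'(c-)(x-c),&x>c.\end{cases}
$$
Thus $M^+=M(g^+)$ is the first-order target for a valid upper bound.

The ambiguity can be small. For Product A, take $F(c)=0.008$ and the fitted Weibull slope 1.518. The Fréchet and Weibull tangent continuations then give 30.8 and 32.1 expected failures.

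## 4 Single-Cohort Within-Sample Prediction

### 4.1 The Chord Method

Let $S=1$, drop the cohort subscript, and let $N(x)$ count the failures by age $x$. Put $\gamma=\alpha/(5n)$ and $R(\zeta)=\zeta+\psi(\zeta)/\psi'(\zeta)$. For the sev, normal, logistic and lev cdfs, respectively,
$$
R(\zeta)=\zeta+1-e^{-\zeta},\qquad 2\zeta,\qquad \zeta+\sinh\zeta,\qquad \zeta-1+e^{\zeta}.
$$
Each is an increasing bijection of $\mathbb R$. Carry out the following steps for each line $\theta$.

1. Write $f_\theta=b(\theta-\zeta_0)$, using formula (6) in the Appendix. Set $\zeta_1=\min\{\theta(c),R^{-1}(\zeta_0)\}$. Define $x_0<x_1\le c$ by $\theta(x_0)=\zeta_1-1$ and $\theta(x_1)=\zeta_1$.
2. Set $T_\theta(y)=y-M(\theta)-\Lambda_\theta(f_\theta)$. Let $q(\theta)$ be the $1-\alpha+4\gamma$ quantile of $T_\theta(Y)$ under $\theta$.
3. Let $Q_\xi(x)$ be the $\xi$ quantile of the binomial$(n,F_\theta(x))$ distribution. Say that $\theta$ *retains* $y\in\{0,\dots,m\}$ if $T_\theta(y)\le q(\theta)$ and
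$$
N(x_0)\le Q_{1-\gamma}(x_0),\quad N(x_1)\ge Q_\gamma(x_1),\quad N(c)\ge Q_\gamma(c),\quad N(c)+y\le Q_{1-\gamma}(w). \tag{3}
$$

The bound $U^{CH}$ is the largest $y$ retained by some line, or zero if there is none. Only members of the two-parameter model enter the calculation.

### 4.2 Coverage Probability and Efficiency

**Theorem 2.** *Let $S=1$.*

1. *For every $n$, $c$ and $w$, the bound $U^{CH}$ is valid on $\mathcal C$.*
2. *If the true plot is a line, then $U^{CH}$ satisfies (2).*

Under a Weibull distribution, then, the chord bound agrees to first order with the parametric bounds. It also keeps its coverage for any number of failures and any concave Weibull plot.

**Remark 1.** The proof of part 1 uses one nonrandom line. The guarantee therefore survives if $q(\theta)$ is replaced by the $\lceil(B+1)(1-\alpha+4\gamma)\rceil$th smallest of $B$ simulated values, provided this rank is at most $B$.

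## 5 Multiple-Cohort Within-Sample Prediction

A general method must prevent the failure in Theorem 1. When the plot is curved, it should also concentrate on failures near $c$, because these determine the tangent.

Call a direction *regular* if it is smooth, concave, and affine on each side of a compact interval. At a line $\theta$, define
$$
\tau_*^2=\sup_{f\ \rm regular}\{2L_\theta(f)-I_\theta(f)\},\qquad \sigma_*^2=\nu^2+\tau_*^2 .
$$

**Definition 2.** A plot $g\in\mathcal C$ has *contact order* $a\in\{1,2,\dots\}$ if $g'(c-t)=\beta+\kappa t^a+o(t^a)$ as $t\downarrow0$, with $\beta,\kappa>0$.

Every real-analytic plot in $\mathcal C$ either is a line or has a contact order. The lognormal has order 1 on the sev scale. For a plot of order $a$, put $\mu_1=a/(a+1)$, $\mu_2=2a^2/\{(a+1)(2a+1)\}$ and
$$
\delta_n=\left\{\frac{\beta z_\alpha^2}{n_S\,\phi(g(c))\,\kappa^2\mu_2}\right\}^{1/(2a+1)},\qquad
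d_n=\kappa\delta_n^a\sum_s n_s(w_s-c)_+\,\phi(g^+(w_s)). \tag{4}
$$
The order of $d_n$ is $n^{(a+1)/(2a+1)}$, which is $n^{2/3}$ when $a=1$.

### 5.1 The Adaptive Method

Keep $\gamma=\alpha/(5n)$, let $\eta=1/\log(n+2)$, and choose positive integers $k\to\infty$ with $k=o(\log\log n)$. Form a grid $G$ by taking $c_1-k$, all $c_s$ and all $w_s\le c$, and dividing each gap into $k^2$ equal parts. The *checkpoints* are $G\cup\{c-\eta,c-2\eta,c-4\eta\}$. For a function $f$, let $f^G$ be the polygon that interpolates $f$ on $G$, with its end segments extended.

For a candidate $g\in\mathcal C$, let $\theta_g$ be its chord through $c-\eta$ and $c$, and put
$$
D(t)=|g(c)-2g(c-t)+g(c-2t)|.
$$
Call $g$ *straight* if $D(\eta)\le n^{-1/4}$ and *curved* otherwise.

**Test for a straight candidate.** Put $\theta=\theta_g$. Group the failures into the cells of $G$, including the unbounded first cell. Let $\Lambda^G_\theta$ and $I^G_\theta$ be the score and information of the grouped data. A failure in $(x,x']$ has score $\{e_f(x')-e_f(x)\}/\{F_\theta(x')-F_\theta(x)\}$, with $e_f(-\infty)=0$.

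Let $f^*_\theta$ maximize $2L_\theta(f)-I^G_\theta(f)$ over concave polygons on $G$. This is a strictly concave quadratic program. Put
$$
T^G_\theta(y)=y-M(\theta)-\Lambda^G_\theta(f^*_\theta).
$$
The test is passed if $T^G_\theta(y)\le q(g)$, where $q(g)$ is the $1-\alpha+2\gamma$ quantile of $T^G_\theta(Y)$ under $g^G$.

**Test for a curved candidate.** Let $a$ be the positive integer nearest to $\log_2\{D(2\eta)/D(\eta)\}-1$, with ties broken downward. Set
$$
\kappa=\frac{(a+1)D(\eta)}{(2^{a+1}-2)\,\eta^{a+1}},\qquad \beta=\theta_g',
$$
and compute $\delta$ from (4). Define
$$
K_\delta=\sum\big[1-\{(c-X)/\delta\}^a\big]_+ ,
$$
where the sum is over the observed failures of cohort $S$. The test is passed if $K_\delta$ is at least its $\alpha-2\gamma$ quantile under the line through $(c,g(c))$ with slope $g'(c+)$.

A candidate $g$ *retains* a nonnegative integer $y$ if all of the following hold:

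1. At every checkpoint, $F_g$ is within $\{\log(2/\gamma)/(2n_S)\}^{1/2}$ of the empirical cdf of cohort $S$.
2. The value $y$ is at most the conditional $1-\gamma$ quantile of $Y$ under $g$, given the data.
3. The test for $g$ is passed.

The bound $U^{AD}$ is the largest retained $y$, or zero if there is none. The search is finite-dimensional, because $g$ enters only through $g'(c+)$ and its values at the checkpoints and the $w_s$. Both $U^{CH}$ and $U^{AD}$ are universally measurable, being defined by projections of Borel sets.

### 5.2 Coverage Probability and Large-Sample Behavior

**Theorem 3.**

1. *For all cohort sizes, censoring ages and windows, $U^{AD}$ is valid on $\mathcal C$.*
2. *At every plot in $\mathcal C$, $U^{AD}\le M^++o_p(n)$.*
3. *At a line, $(U^{AD}-Y)/\sqrt n\xrightarrow{d}N(z_\alpha\sigma_*,\sigma_*^2)$.*
4. *At a plot of contact order $a$,*
$$
\frac{U^{AD}-M^+}{d_n}\xrightarrow{d}N\!\left(1,\ \left\{\frac{2a}{(2a+1)z_\alpha}\right\}^2\right).
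$$

## 6 Optimality of the Proposed Methods

The next result applies to every valid method, including one tailored to the true distribution.

**Theorem 4.** *Let $U'$ be any sequence of possibly randomized upper bounds that are valid on $\mathcal C$.*

1. *At every plot in $\mathcal C$ and for every $t>0$, $\liminf\Pr(U'\ge M^+-tn)\ge1-\alpha$.*
2. *At a line and for every $t\ge0$,*
$$
\limsup\Pr(U'-Y\le t\sqrt n)\le\Phi_{\rm nor}(t/\sigma_*-z_\alpha).
$$
3. *At a plot of contact order $a$ and for every $t>0$,*
$$
\limsup\Pr(U'\le M^++td_n)\le\Phi_{\rm nor}\{z_\alpha(t^{1+1/(2a)}-1)\}.
$$

*If $\Phi=\Phi_{\rm sev}$ and the true distribution is in $\mathcal B$, these conclusions hold even when $U'$ is valid only on $\mathcal B$.*

Part 1 shows that the first-order term of $U^{AD}$ cannot be improved at any plot. At a line, $U^{AD}$ attains the limit in part 2 for all $t\ge0$ at once. In part 3 the right side is below $1/2$ for $t<1$. Hence $d_n$ is the smallest possible asymptotic median of $U'-M^+$, and $U^{AD}$ attains it without knowledge of $a$, $\beta$ or $\kappa$.

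The constant $\tau_*$ also identifies the designs in which the guarantee has a cost at the parametric model.

**Corollary 1.** *Fix a design and a line $\theta$.*

1. *If $\tau_*=\tau_{\rm par}$, then $U^{AD}-Y$ has the same limit law as $U-Y$ for the parametric bounds (2). This is always so when $S=1$.*
2. *If $\tau_*>\tau_{\rm par}$, then every bound satisfying (2) under $\theta$ has $\inf_{g\in\mathcal C}\Pr_g(Y\le U)\to0$. This case occurs for the Weibull model with two cohorts.*

**Remark 2.** Theorems 2–4 have mirror images for lower bounds. Replace $\mathcal C$ by $\mathcal V$, interchange upper and lower quantiles, reverse the one-sided retention inequalities, and take the smallest retained $y$. The statistics are unchanged, and Definition 2 reads $\beta-\kappa t^a$.

Combining the upper bound on the sev scale with the lower bound on the lev scale gives an interval with coverage at least $1-2\alpha$ throughout $\mathcal B$. Each endpoint is optimal in the sense of Theorem 4. Using the same $\Phi$ for both endpoints gives a finite-sample interval in the parametric model.

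## 7 Concluding Remarks

Within-sample prediction needs neither a parametric family nor a large number of events. The direction in which a probability plot bends is enough for guaranteed coverage, and Theorems 3 and 4 give the exact asymptotic price of assuming no more.

The chord method suits a single cohort that is thought to be nearly Weibull. The adaptive method handles staggered entry and curved plots. Its coverage proof also applies to inspection data such as the heat exchanger data. In that case, take $G$ and the checkpoints to be the inspection ages, and treat every candidate as straight. This requires at least two inspection ages, which must include the $c_s$ and the $w_s\le c$.

Three limitations remain. Concavity beyond $c$ cannot be tested and must come from knowledge of the failure mechanism. Coverage is uniform and nonasymptotic, but optimality is asymptotic at each fixed distribution; see Armstrong (2015) for the cost of uniform adaptation in a related problem. Finally, the sequences in Section 5.1 were chosen to simplify the proofs, and the small-sample lengths of the bounds have not been studied numerically.

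## Appendix: Proofs

### A.1 Proof of Theorem 1

For a unit censored at $c$, the expected Weibull log-likelihood is
$$
\mathcal L(\theta;c)=\mathrm E\big[\mathrm I(X\le c)\{\log\theta'+\theta(X)\}-e^{\theta(X\wedge c)}\big].
$$
It is strictly concave in the intercept and slope. Because $\zeta-e^\zeta\le-|\zeta|$, it is at most $F(c)\log\theta'-\mathrm E\{\mathrm I(X\le c)|\theta(X)|\}$. It therefore has a unique maximizer $\theta_*$.

The intercept equation gives $\mathrm E\,e^{\theta_*(X\wedge c)}=F(c)$. The true plot $g$ satisfies the same identity, because $e^g$ is the cumulative hazard. Since $g$ is not affine on $(-\infty,c]$, there is a $w<c$ with $\theta_*(w)<g(w)$.

Give each unit future service $e^w$, so that $w_s=\log(e^{c_s}+e^w)$. Choose limiting proportions with
$$
\pi_1\{F(w)-F_{\theta_*}(w)\}>\pi_2 .
$$
Pointwise convergence of concave functions implies convergence of their maximizers to a unique limiting maximizer. As $c_1\to-\infty$, $\mathcal L(\theta;c_1)\to0$, so the maximizer $\bar\theta$ of $\pi_1\mathcal L(\cdot\,;c_1)+\pi_2\mathcal L(\cdot\,;c)$ tends to $\theta_*$. For fixed $c_1$, the same fact gives $\hat\theta\xrightarrow{p}\bar\theta$, and so
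$$
\frac{Y-\hat Y}{n}\xrightarrow{p}\sum_{s=1}^2\pi_s\{1-F(c_s)\}\{p_s(g)-p_s(\bar\theta)\}.
$$
The second term is at least $-\pi_2$. The first tends to $\pi_1\{F(w)-F_{\theta_*}(w)\}$ as $c_1\to-\infty$. The sum is therefore positive for some fixed $c_1$. ∎

### A.2 Proof of Theorem 2

Put $u=\theta(c)$, $v=\theta(w)$ and $p=p(\theta)$. Then $T_\theta(Y)=\sum_i\ell_\theta(\theta(X_i))$, where
$$
\ell_\theta(\zeta)=\begin{cases}-b\{1+(\zeta-\zeta_0)\psi(\zeta)\},&\zeta\le u,\\ \mathrm I(\zeta\le v)-p+b(u-\zeta_0)h(u),&\zeta>u.\end{cases}
$$

**Lemma 1.** *The function $\ell_\theta$ is nonincreasing on $(-\infty,\zeta_1]$, nondecreasing on $[\zeta_1,v]$, and constant on $(v,\infty]$. The point $\zeta_1$ is continuous in $(u,v)$. For each $B>0$, $u-\zeta_1$ is bounded on $\{u<v:\ u\le B,\ v\ge-B\}$.*

*Proof.* In all four families, $\psi'<0$ and $h'/h=h+\psi>0$. Regard affine directions as functions of $\zeta=\theta(x)$. Differentiating the log-likelihood twice gives
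$$
I(f)=(f')^2\Phi(u)+\int f^2\,d\omega,\qquad L(f)=\{1-\Phi(v)\}\{h(v)f(v)-h(u)f(u)\}. \tag{5}
$$
Here $\omega$ has density $|\psi'|\phi$ on $(-\infty,u)$ and an atom of size $h'(u)\{1-\Phi(u)\}$ at $u$.

Let $\bar\zeta<u$ be the mean of the normalized $\omega$. Then $I(1,\zeta-\bar\zeta)=0$, so (1) yields
$$
b=\frac{L(\zeta-\bar\zeta)}{I(\zeta-\bar\zeta)},\qquad \zeta_0=\bar\zeta-\frac{L(1)}{b\,I(1)}. \tag{6}
$$
By (5), $L(\zeta-\bar\zeta)\ge(v-\bar\zeta)L(1)>0$. Hence $b>0$ and $\zeta_0<u$, and continuity follows from (6).

For $\zeta<u$ we have $\ell_\theta'=b|\psi'|(R-\zeta_0)$. The jump at $u$ is $1-p+b+b(u-\zeta_0)\{h(u)+\psi(u)\}$, which is positive. This proves the monotonicity claims.

Now let $u\le B$ and $v\ge-B$, with $C$ denoting constants that depend only on $B$. By the Cauchy–Schwarz inequality, and because $\phi/\Phi$ is decreasing,
$$
I(1)\ge\phi(u)^2/\Phi(u)\ge\Phi(u)/C .
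$$
Also, with $Z\sim\Phi$,
$$
I(\zeta-u)=\Phi(u)\big[1+\mathrm E\{(u-Z)^2|\psi'(Z)|\mid Z\le u\}\big]\le C\,\Phi(u).
$$
For the first three families, this holds because $\psi'$ is bounded on $(-\infty,B]$ and, by log-concavity, the conditional law of $u-Z$ is stochastically increasing in $u$. For the lev family, $E=e^{-Z}-e^{-u}$ is conditionally standard exponential, and $(u-Z)^2e^{-Z}\le E^2e^{2u}(e^{-u}+E)$.

Since $I(\zeta-u)=I(\zeta-\bar\zeta)+(u-\bar\zeta)^2I(1)$, both $u-\bar\zeta$ and $I(\zeta-\bar\zeta)/I(1)$ are bounded. Then (6) gives $\bar\zeta-\zeta_0\le C/(v-\bar\zeta)$. The denominator is at least 1 when $u\le-B-1$. Otherwise it exceeds $u-\bar\zeta$, which is positive and continuous on $[-B-1,B]$. Thus $u-\zeta_0\le C$.

Finally, if $\zeta_1<u$, then $\zeta_1=\zeta_0-(\psi/\psi')(\zeta_1)\ge\zeta_0-C$. ∎

**Part 1.** Fix $g\in\mathcal C$. For $x\le c$, let $\theta^x$ be the chord of $g$ through $x$ and $w$. The function $x\mapsto g(x)-\zeta_1(\theta^x)$ is continuous, and it is nonnegative at $c$. By Lemma 1 with $B=|g(w)|+1$, it is at most
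$$
C+g(x)-\theta^x(c)=C-\{g(w)-g(x)\}\frac{c-x}{w-x},
$$
which tends to $-\infty$ as $x\to-\infty$. It therefore has a zero.

The corresponding line $\theta$ meets $g$ at $w$ and at its own point $x_1$. By concavity,
$$
g\le\theta\ \text{ on }(-\infty,x_1],\qquad g\ge\theta\ \text{ on }[x_1,w]. \tag{7}
$$
Write $X_i=g^{-1}(Z_i)$ with $Z_i$ iid from $\Phi$, taking $X_i=\infty$ when $Z_i\ge\sup g$. By (7):

- If $Z_i\le\zeta_1$, then $Z_i\le\theta(X_i)\le\zeta_1$.
- If $\zeta_1<Z_i\le v$, then $\zeta_1<\theta(X_i)\le Z_i$.
- If $Z_i>v$, then $\theta(X_i)>v$.

In each case, Lemma 1 gives $\ell_\theta(\theta(X_i))\le\ell_\theta(Z_i)$. The sum of the right sides has the law of $T_\theta(Y)$ under $\theta$. Hence $\Pr_g\{T_\theta(Y)>q(\theta)\}\le\alpha-4\gamma$.

By (7) and $g(w)=\theta(w)$, each inequality in (3) fails at $y=Y$ with probability at most $\gamma$. So $\theta$ retains $Y$ with probability at least $1-\alpha$.

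**Part 2.** Let $\theta_0$ be the true line, with cdf $F_0$. Put $\rho=n^{-1/2}\log n$ and $\hat Y_\theta=M(\theta)+\Lambda_\theta(f_\theta)$. The Berry–Esseen theorem gives $q(\theta)/\sqrt n\to z_\alpha\sigma_{\rm par}$, uniformly on shrinking neighborhoods of $\theta_0$.

Because $\gamma\to0$, we have $\{Q_{1-\gamma}(w)-nF_0(w)\}/\sqrt n\to\infty$ at $\theta_0$. With probability tending to one, $\theta_0$ therefore retains $\lfloor\hat Y_{\theta_0}+q(\theta_0)\rfloor=Y+O_p(\sqrt n)$.

For the reverse inequality, work on the event $\sup_x|N(x)/n-F_0(x)|\le\rho$, whose probability tends to one. Suppose $\theta$ retains some $y\ge Y-n\rho$. Hoeffding's inequality and (3) give, for large $n$,
$$
\begin{gathered}
u\le\theta_0(c)+O(\rho),\qquad v\ge\theta_0(w)-O(\rho),\\
F_0(x_0)\le\Phi(\zeta_1-1)+2\rho,\qquad F_0(x_1)\ge\Phi(\zeta_1)-2\rho .
\end{gathered} \tag{8}
$$
By Lemma 1, $u-\zeta_1$ is bounded. If $u\to-\infty$ along a sequence of such lines, then $c-x_0=(w-c)(u-\zeta_1+1)/(v-u)\to0$. This contradicts the third inequality in (8). So $\zeta_1$ stays in a compact set. (For lower bounds, the first two inequalities are reversed and bound $u<v$ directly.)

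The last two inequalities now give $\theta_0(x_1)-\theta_0(x_0)\ge1-O(\rho)$, so $\theta'\le\theta_0'+O(\rho)$. With the first two, this forces $\theta-\theta_0=O(\rho)$.

We have $\mathrm E_\theta T_\theta(Y)=0$ for all $\theta$. By (1), the derivative of $\mathrm E_{\tilde\theta}T_\theta(Y)$ in $\tilde\theta$ vanishes at $\tilde\theta=\theta$. The gradient of $\hat Y_\theta$ at $\theta_0$ therefore has mean zero and is $O_p(\sqrt n)$. Its second derivatives are $O_p(n)$, locally uniformly. Hence
$$
\hat Y_\theta-\hat Y_{\theta_0}=O_p(\sqrt n\rho+n\rho^2)=o_p(\sqrt n)
$$
uniformly for $\theta-\theta_0=O(\rho)$. This gives $U^{CH}=\hat Y_{\theta_0}+z_\alpha\sigma_{\rm par}\sqrt n+o_p(\sqrt n)$. The same estimate at $\theta=\hat\theta$, where the score vanishes, replaces $\hat Y_{\theta_0}$ by $\hat Y$. ∎

### A.3 Proof of Theorem 3

By the Cauchy–Schwarz inequality over the cells of cohort $S$,
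$$
e_f(x)^2\le I^G_\theta(f)/\pi_S,\qquad x\in G. \tag{9}
$$
Thus $I^G_\theta$ is positive definite on polygons. The optimality conditions on the cone of concave polygons are
$$
L_\theta(f)\le I^G_\theta(f^*_\theta,f)\quad\text{for every concave polygon }f, \tag{10}
$$
with equality for affine $f$ and for $f=f^*_\theta$.

**Lemma 2.** *For a fixed line $\theta$, $\tau_n^2:=I^G_\theta(f^*_\theta)\to\tau_*^2<\infty$.*

*Proof.* Rescale so that $\theta(x)=x$. By (10), $\tau_n^2$ is the value of the quadratic program. For regular $f$, grouping gives $I^G(f^G)\le I(f)$. Also $f^G\ge f$ beyond $c$, so $L(f^G)\ge L(f)$. Hence $\liminf\tau_n^2\ge\tau_*^2$.

For the converse, write $f_n=f^*_\theta$. By (9), $|f_n|\le C\tau_n$ on each compact subset of $(-\infty,c]$. Concavity then gives $f_n(w_s)\le C\tau_n$ for all $s$. Thus $\tau_n^2=L(f_n)\le C\tau_n$, and $\tau_n$ is bounded.

Because $L(f_n)\ge0$, the value $f_n(w_S)$ is also bounded below. Since $f_n$ is affine beyond $c$, it is bounded on every compact set. Take a subsequence along which $\tau_n^2$ tends to its upper limit, $f_n$ converges locally uniformly to a concave $f$, and the grouped failure scores converge weakly in $L^2((-\infty,c],d\Phi)$ to some $\lambda$.

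Then $\phi(x)f(x)=\int_{-\infty}^x\lambda\,d\Phi$ for $x\le c$, so $\lambda=f'+\psi f$ is the score of $f$. Weak lower semicontinuity of the norm gives
$$
2L(f)-I(f)\ge\limsup\tau_n^2 .
$$

It remains to approximate $f$ by regular directions. Hardy's inequality gives
$$
\int_{-\infty}^c(f\phi/\Phi)^2\,d\Phi\le4\int_{-\infty}^c\lambda^2\,d\Phi .
$$
For $x\le0$ we have $0\le\psi\le\phi/\Phi$, because $\psi$ is decreasing and $\psi(0)=0$. So $\psi f$ is square integrable, and hence so is $f'$.

Replace $f$ by supporting lines to the left of $-B$ and to the right of $\max_s w_s$. The new failure scores are dominated by $|f'|+|\psi f|+C\{1+(1+|x|)|\psi|\}$, which is square integrable. They therefore converge to $\lambda$ in $L^2$ as $B\to\infty$. Finally, convolve with a symmetric, compactly supported mollifier. This gives regular directions whose values of $L$ and $I$ are arbitrarily close to those of $f$. ∎

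**Part 1.** Take the candidate to be the true plot $g$, and take $y=Y$. Condition 1 fails with probability at most $\gamma$. This follows from Massart's (1990) inequality $\Pr(\sup|\hat F-F|>t)\le2e^{-2n_St^2}$ for the empirical cdf $\hat F$ of cohort $S$. Condition 2 also fails with probability at most $\gamma$.

Suppose $g$ is straight. The grouped data have the same law under $g$ and $g^G$. Given those data, $Y$ is stochastically larger under $g^G$, because $g^G=g$ on $G$ and $g^G\ge g$ beyond $c$.

Suppose $g$ is curved. It lies below its supporting line at $c$, so it gives each interval $(c-t,c]$ at least as much probability as that line does. Hence $K_\delta$ is stochastically larger under $g$ than under the line.

In either case, condition 3 fails with probability at most $\alpha-2\gamma$.

In the remaining parts, $g_0$ is the true plot, and a candidate that satisfies condition 1 is called *admissible*. We work on the event that $g_0$ is admissible. On that event, $F_g-F_{g_0}=O\{(\log n/n)^{1/2}\}$ at the checkpoints. All estimates below are uniform over admissible $g$. By Hoeffding's inequality, the quantile in condition 2 is $M(g)+O(\sqrt{n\log n})$.

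**Part 2.** We have $g-g_0=O\{(\log n/n)^{1/2}\}$ at $c-\eta$, at the $c_s$ and at the $w_s\le c$. For $w_s>c$, concavity gives $g(w_s)\le\theta_g(w_s)$, and $\theta_g(w_s)\to g_0^+(w_s)$. Condition 2 completes the proof.

**Part 3.** Let $g_0=\theta_0$ be a line. The grid has $O(k^2)$ points and spacings of at least $1/(Ck^2)$. Within unit distance of the points $\theta_0(x)$, $x\in G$, we have $\phi\ge\exp(-e^{Ck})=n^{-o(1)}$.

Consequently, $g-\theta_0=O(n^{-1/2+o(1)})$ at the checkpoints, and every admissible $g$ is eventually straight. With $\theta=\theta_g$, both $\theta-\theta_0$ and $g^G-\theta_0$ are $O(n^{-1/2+o(1)})$ on $G$ and at all the $w_s$.

For such $\theta$, the cell probabilities are at least $n^{-o(1)}$. The coefficients of $I^G_\theta$ and $L_\theta$, and their derivatives in $\theta$, are bounded by $n^{o(1)}$. By (9), the smallest eigenvalue of $I^G_\theta$ is at least $n^{-o(1)}$. So $f^*_\theta$ is bounded by $n^{o(1)}$ on $G$.

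Put $d=f^*_\theta-f^*_{\theta_0}$. Adding the optimality conditions for the two programs gives
$$
I^G_{\theta_0}(d)\le(L_\theta-L_{\theta_0})(d)-(I^G_\theta-I^G_{\theta_0})(f^*_\theta,d).
$$
Hence $d=O(n^{-1/2+o(1)})$ on $G$.

Write $T_\theta$ for $T^G_\theta(Y)$. It is a linear combination of $n^{o(1)}$ cohort-by-cell counts, including the future windows. Its coefficients are bounded by $n^{o(1)}$ and differ from those of $T_{\theta_0}$ by $O(n^{-1/2+o(1)})$. For a polygonal plot $\theta+f$, with $f=O(n^{-1/2+o(1)})$ on $G$ and at the $w_s$, Taylor expansion gives
$$
\mathrm E_{\theta+f}T_\theta=n\{L_\theta(f)-I^G_\theta(f^*_\theta,f)\}+O(n^{o(1)}). \tag{11}
$$

First take $f=\theta_0-\theta$. The leading term in (11) vanishes by (10). Each count is within $O_p(n^{1/2+o(1)})$ of its mean, so $T_\theta=T_{\theta_0}+O_p(n^{o(1)})$.

Next take the concave polygon $f=g^G-\theta$. By (10), $\mathrm E_{g^G}T_\theta\le n^{o(1)}$. Under $g^G$, the statistic $T_\theta$ is a sum of independent terms bounded by $n^{o(1)}$, with variance $n\{\nu^2+\tau_n^2+o(1)\}$. Lemma 2 and the Berry–Esseen theorem give
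$$
q(g)\le\{z_\alpha\sigma_*+o(1)\}\sqrt n,
$$
with equality for $g=\theta_0$. They also give $T_{\theta_0}/\sqrt n\xrightarrow{d}N(0,\sigma_*^2)$ under $\theta_0$.

Every retained $y$ therefore satisfies
$$
y-Y\le z_\alpha\sigma_*\sqrt n-T_{\theta_0}+o_p(\sqrt n).
$$
Conversely, $\theta_0$ retains $\lfloor Y+q(\theta_0)-T_{\theta_0}\rfloor$ with probability tending to one. Indeed, this value is $M(\theta_0)+O_p(\sqrt n)$, while the quantile in condition 2 exceeds $M(\theta_0)$ by an amount of larger order. Part 3 follows.

**Part 4.** Let $a,\beta,\kappa,\delta_n$ refer to $g_0$. Put
$$
\phi_0=\phi(g_0(c)),\qquad \varepsilon_n=\kappa\delta_n^a,\qquad s_n^2=n_S\beta\phi_0\delta_n\mu_2 .
$$
By (4),
$$
n_S\phi_0\varepsilon_n\delta_n\mu_2=z_\alpha s_n,\qquad (\log n/n)^{1/2}=o(\varepsilon_n),\qquad \varepsilon_n\delta_n=o(n^{-1/2}). \tag{12}
$$
For $t=\eta$ and $t=2\eta$, an admissible $g$ has $D(t)\sim\kappa(2^{a+1}-2)t^{a+1}/(a+1)$. So $g$ is eventually curved, selects the correct $a$, and has $\delta/\delta_n\to1$.

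Let $H(t)$ be the centered count of cohort $S$ in $(c-t,c]$, and let $\mathrm E_0$ denote expectation under $g_0$. Then
$$
K_\delta-\mathrm E_0K_\delta=\int_0^\delta at^{a-1}\delta^{-a}H(t)\,dt ,
$$
and $\mathrm E_0|H(t)|=O(s_n)$ for $t\le2\delta_n$. The supremum over admissible $\delta$ of the difference between this weight and the weight at $\delta_n$ has integral $o(1)$. Hence, by Lindeberg's theorem,
$$
K_\delta-\mathrm E_0K_\delta=s_n\{Z_n+o_p(1)\},\qquad Z_n:=\frac{K_{\delta_n}-\mathrm E_0K_{\delta_n}}{s_n}\xrightarrow{d}N(0,1).
$$

Fix a real $t$, and consider the line through $(c,g(c))$ with slope $\beta+t\varepsilon_n$. At $c-\delta x$, for $0\le x\le1$, its density exceeds the true density by $\phi_0\varepsilon_n(t-x^a)+o(\varepsilon_n)$. Also
$$
\int_0^1(t-x^a)(1-x^a)\,dx=(t-1)\mu_1+\mu_2 .
$$
By (12) and the Berry–Esseen theorem, the $\alpha-2\gamma$ quantile of $K_\delta$ under this line is
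$$
\mathrm E_0K_\delta+z_\alpha s_n(t-1)\mu_1/\mu_2+o(s_n). \tag{13}
$$
Put $W_n=1+\mu_2Z_n/(\mu_1z_\alpha)$.

The quantile is nondecreasing in the slope of the line. So if an admissible $g$ with $g'(c+)\ge\beta+t\varepsilon_n$ passes its test, then $W_n\ge t-o_p(1)$ by (13). If no such $g$ passes, every retaining candidate satisfies $g(w_s)\le g(c)+(\beta+t\varepsilon_n)(w_s-c)$ for $w_s>c$. Condition 2 and (12) then give $U^{AD}\le M^++td_n+o_p(d_n)$.

For the converse, define
$$
g_{n,t}(x)=\max_{x'\le\min(x,c)}\{g_0(x')+(\beta+t\varepsilon_n)(x-x')\}. \tag{14}
$$
For large $n$ this plot is in $\mathcal C$. It follows $g_0$ up to a point $c-O(\delta_n)$ and then has slope $\beta+t\varepsilon_n$. On $(-\infty,c]$ it differs from $g_0$ by $O(\varepsilon_n\delta_n)$, so it is admissible with probability tending to one. It passes its test when $W_n>t+o_p(1)$, and it then retains a value $M^++td_n+o_p(d_n)$.

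Thus $(U^{AD}-M^+)/d_n$ has the same limit law as $W_n$. Finally, $\mu_2/\mu_1=2a/(2a+1)$. ∎

### A.4 Proofs of Theorem 4 and Corollary 1

We use a standard consequence of the Neyman–Pearson lemma. If a log-likelihood ratio converges under the null to $N(-s^2/2,s^2)$, then tests of asymptotic level $\alpha$ have limiting power at most $\Phi_{\rm nor}(s-z_\alpha)$ (van der Vaart, 1998, Chapter 15).

**Part 1.** The data have the same law under $g$ and $g^+\in\mathcal C$. Under $g^+$, $Y=M^++O_p(\sqrt n)$. Validity at $g^+$ gives the claim.

**Part 2.** Fix a regular $f$ with $L(f)>0$ and a constant $\lambda\ge0$. For large $n$, the plot $g_n=\theta+\lambda f/\sqrt n$ is in $\mathcal C$. This path has smooth densities and finite, continuous Fisher information. It is therefore locally asymptotically normal with information $I(f)$ (van der Vaart, 1998, Lemma 7.6 and Theorem 7.2, applied to each cohort).

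The conditional law of $\{Y-M(\theta)\}/\sqrt n$ converges in probability, in Kolmogorov distance, to $N(\lambda L(f),\nu^2)$ under $g_n$ and to $N(0,\nu^2)$ under $\theta$.

Adjoin to the data an independent variable $W$, and consider two hypotheses:

- Null: the plot is $g_n$ and $W\sim N(\lambda L(f),\nu^2)$.
- Alternative: the plot is $\theta$ and $W\sim N(t,\nu^2)$.

Reject the null when $W>\{U'-M(\theta)\}/\sqrt n$. By validity, this test has level at most $\alpha+o(1)$. Its power is $\Pr_\theta(U'-Y\le t\sqrt n)+o(1)$. Here
$$
s^2=\lambda^2I(f)+\{t-\lambda L(f)\}^2/\nu^2 ,
$$
whose minimum over $\lambda\ge0$ is $t^2/\{\nu^2+L(f)^2/I(f)\}$. The regular directions form a cone, so the supremum of $L(f)^2/I(f)$ over those with $L(f)>0$ is $\tau_*^2$. This proves part 2.

**Part 3.** Fix $t'>t$ and use $g_{n,t'}$ from (14). Under this plot, $Y=M^++t'd_n+o_p(d_n)$, where $M^+$ is still computed from $g_0$. By validity, the event $\{U'\le M^++td_n\}$ then has probability at most $\alpha+o(1)$.

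For large $n$, only cohort $S$ distinguishes $g_{n,t'}$ from $g_0$. Let $1+r$ be the likelihood ratio for one of its units. For a survivor, $r=O(\varepsilon_n\delta_n)$. For a failure at $c-\delta_nx$,
$$
r=(\varepsilon_n/\beta)\{(t'-x^a)_++o(1)\}
$$
uniformly for bounded $x$, and $r=0$ outside a fixed bounded range of $x$.

Thus $\sup|r|\to0$ and $\mathrm E_0r=0$. By (4), $n_S\mathrm E_0r^2\to z_\alpha^2(t')^{2+1/a}$. Taylor expansion and Lindeberg's theorem give an asymptotically normal log-likelihood ratio with this value of $s^2$. By contiguity, the same holds with the hypotheses interchanged. Apply the power bound with null $g_{n,t'}$ and alternative $g_0$, and let $t'\downarrow t$.

**Restriction to $\mathcal B$.** It suffices to check that the plots used above lie in $\mathcal B$. Let $J=\Phi_{\rm lev}^{-1}\circ\Phi_{\rm sev}$, so that $J''>0$. In part 2,
$$
(J\circ g_n)''=J''(g_n)(g_n')^2+J'(g_n)\lambda f''/\sqrt n .
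$$
This is nonnegative for large $n$, because $f''$ has compact support.

In parts 1 and 3, the true plot is continuously differentiable, because it is concave and its composition with $J$ is convex. The plots $g^+$ and $g_{n,t'}$ continue it along a tangent. Their lev plots are convex on both sides of the junction and have matching derivatives there, so they are convex. ∎

**Proof of Corollary 1.** Affine directions are regular, so $\tau_*\ge\tau_{\rm par}$. When $S=1$, applying Theorem 4(2) to $U^{CH}$ and using Theorem 2 gives $\sigma_*\le\sigma_{\rm par}$. Part 1 now follows from Theorem 3(3).

If $\tau_*>\tau_{\rm par}$, some regular $f$ has $L(f)>I(f_\theta,f)$. Otherwise $2L(f)-I(f)\le2I(f_\theta,f)-I(f)\le I(f_\theta)$ would hold for all regular $f$. By Le Cam's third lemma, under $\theta+\lambda f/\sqrt n$ the coverage of a bound satisfying (2) tends to
$$
\Phi_{\rm nor}\big[z_\alpha-\lambda\{L(f)-I(f_\theta,f)\}/\sigma_{\rm par}\big].
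$$
Letting $\lambda\to\infty$ shows that the infimum of the coverage tends to zero.

To see that this case occurs, take $\Phi=\Phi_{\rm sev}$ and two cohorts, with $\bar\zeta$ computed from the older cohort as in Lemma 1. In the limit $c_1\to-\infty$, the slope of $f_\theta$ has the sign of $L(\theta-\bar\zeta)$. This is negative when $\theta(w_1)<\bar\zeta$ and $\pi_2$ is small. Fix a design with a negative slope.

The failure score of $f_\theta$ is then strictly decreasing far to the left. For $f=-(y-x)_+$ with $y<c_1$ sufficiently negative, integration by parts gives $I(f_\theta,f)<0=L(f)$. The same holds after slight smoothing of $f$. Adding a small positive multiple of this direction to $f_\theta$ increases $2L-I$, so $\tau_*>\tau_{\rm par}$. ∎
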